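\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathbb{T}}

\title{Every Low Polish Space Is Homeomorphic to a Computable One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that whether a Polish space has a $B$-computable presentation, up to homeomorphism, depends only on the Turing jump of $B$.
In particular, every low Polish space is homeomorphic to a computable one.
This extends the Downey--Jockusch theorem from Stone spaces to all Polish spaces, and the dependence on the jump is exact.
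The proof is a jump inversion theorem that characterizes the computably presentable Polish spaces in terms of compactifications.
It also applies to countable metric spaces, so the order topology of a low linear ordering is always homeomorphic to a computable countable second countable space.
\end{abstract}

\maketitle

\section{Introduction}

Computability theory measures the information in a mathematical object by asking which oracles can compute a copy of it.
The set of their Turing degrees is the \emph{degree spectrum} of the object.
For algebraic structures, spectra can make very fine distinctions.
Slaman \cite{S98} and Wehner \cite{W98} built structures whose spectrum consists of exactly the noncomputable degrees, and Jockusch and Soare \cite{JS91} built a low linear ordering with no computable copy.
(A set $A$ is \emph{low} if $A'\leq_T\emptyset'$.)
In a few special classes, every low structure does have a computable copy.
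The best known is the class of Boolean algebras, by a theorem of Downey and Jockusch \cite{DJ94}; see also \cite{KS00,MM17}.
In this article, we show that the same holds for all Polish spaces up to homeomorphism.

Our starting point is the work of DeLapo and Gonzalez \cite{DG25}, who calculate index sets for topological properties of the countable second countable (CSC) spaces of Dorais \cite{D11}.
They bring computable structure theory to bear on metrizable spaces through the order topology, and they point out that this passage can forget a great deal about the ordering.
Index sets only see the spaces that have computable copies.
This raises two basic questions: which spaces have such copies, and how much of the information in a presentation survives when we keep only the homeomorphism type?

For Polish spaces, the systematic study of these questions began with Harrison-Trainor, Melnikov and Ng \cite{HMN20} and with Hoyrup, Kihara and Selivanov \cite{HKS}.
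They showed that a Polish space need not have a computable copy, and that a Stone space has one exactly when its Boolean algebra of clopen sets does.
Thus low Stone spaces have computable copies.
Hoyrup, Kihara and Selivanov took up the question of whether a low$_n$ Polish space must have a computable copy, and they gave a low$_3$ counterexample.
Melnikov \cite{M21} proved that, for a prime $q$, a $q$-divisible torsion-free abelian group has a $\Delta^0_2$ copy if and only if its Pontryagin dual has a computable copy as a Polish space.
This yields low$_2$ counterexamples.
To our knowledge, the case of low spaces has remained open, even for compact spaces.

We use the standard notion of presentation.
Finite spaces are trivially computable, so all spaces below are infinite.

\begin{definition}
A \textbf{presentation} of a Polish space $X$ is a metric $d$ on $\omega$ whose completion is homeomorphic to $X$.
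If some such homeomorphism maps $\omega$ onto $D\subseteq X$, then $d$ is a presentation of the pair $(X,D)$.
The presentation is \textbf{$B$-computable} if the reals $d(i,j)$ are uniformly $B$-computable.
It is \textbf{$B$-computably compact} if, in addition, $B$ computes from $n$ a finite subset of $\omega$ that comes within $2^{-n}$ of every point.
\end{definition}

Allowing the dense sequence to have repetitions would change nothing, because the indices of first occurrences form a $B$-c.e.\ set.
Our main result says that the homeomorphism types available to an oracle determine, and are determined by, the degree of its jump.

\begin{theorem}\label{thm:main}
For $A,B\subseteq\omega$, the following are equivalent.
\begin{enumerate}
\item $A'\leq_T B'$.
\item Every Polish space with an $A$-computable presentation has a $B$-computable presentation.
\item Every pair $(X,D)$ with an $A$-computable presentation has a $B$-computable presentation.
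\end{enumerate}
In particular, every low Polish space is homeomorphic to a computable one.
\end{theorem}

\noindent The new content is that (1) implies (2) and (3).
The converse is essentially contained in \cite{M21}, and we include a short proof.
It follows that no Polish space has the Slaman--Wehner spectrum.

We obtain Theorem \ref{thm:main} from a characterization of the spaces with $B$-computable presentations (Theorem \ref{thm:inversion}).
For compact spaces without isolated points, it says that the two usual notions of presentation differ by exactly one jump.

\begin{theorem}\label{thm:compact}
A perfect compact Polish space has a $B$-computable presentation if and only if it has a $B'$-computably compact presentation.
\end{theorem}

\noindent Because we keep track of the dense set, we also obtain a result about the spaces of \cite{DG25}.

\begin{corollary}\label{cor:csc}
Every low countable metric space is homeomorphic to a computable countable metric space, and hence to a computable CSC space.
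In particular, this holds for the order topology of every low linear ordering.
\end{corollary}

Several ideas in the proof have precedents.
We absorb surplus isolated points as Downey and Jockusch absorb surplus atoms, by a topological form of the Remmel--Vaught theorem \cite{R81}.
We organize the priority argument as a game, in the spirit of the metatheorems of Ash and Knight \cite{AK00} and of Montalb\'an \cite{Mon}.
The freedom to re-embed a space in the Hilbert cube is also behind the cone avoidance theorem of \cite{HKS}.
The main new point is that an embedding can be prepared in advance, with finitely many questions to $B'$, to absorb any finite number of mistaken points, and that this can be done while preserving completeness.

Section 2 proves the jump inversion theorem.
Section 3 derives the results above and their consequences for degree spectra, index sets and CSC spaces.

\section{Jump Inversion Up to Homeomorphism}

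This section has three subsections.
The first states the jump inversion theorem and proves its easy direction.
The second isolates the finite injury argument.
The third carries out the topological construction.

\subsection{Compactified presentations}
Let $H=[0,1]^\omega$ and $H^+=(0,1]^\omega$.
We write $y(n)$ for the $n$th coordinate of $y\in H$.
The space $H^+$ has the computable complete metric
\[\rho(u,v)=\sum_j 2^{-j-1}\min\bigl(1,|1/u(j)-1/v(j)|\bigr).\]
A \textbf{box} $W\subseteq[0,1]^m$ is a product of $m$ nonempty intervals that have rational endpoints and are open in $[0,1]$.
These intervals $W^j$ are its \textbf{sides}.
The center of a box has positive rational coordinates.
We also regard boxes as open subsets of $H$, by leaving the remaining coordinates free.

\begin{definition}
A \textbf{compactified presentation} of $(X,D)$ is a sequence of distinct points $z_i\in H^+$, with closure $K$ in $H$, such that the pair $(K\cap H^+,\{z_i:i\in\omega\})$ is homeomorphic to $(X,D)$.
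We call the $z_i$ \textbf{special points}.
The presentation is \textbf{$C$-computable} if
\begin{itemize}
\item the special points are uniformly $C$-computable,
\item the finite covers of $K$ by boxes form a $C$-c.e.\ set, and
\item there is a $C$-c.e.\ set of \textbf{certificates}, that is, pairs $(i,V)$ with $V$ a box and $V\cap K=\{z_i\}$, in which every isolated point of $K$ appears.
\end{itemize}
\end{definition}

Every isolated point of $K$ is special.
If $X$ is perfect, the last condition is vacuous.

\begin{theorem}\label{thm:inversion}
Let $X$ be a Polish space and let $D\subseteq X$ be countable and dense.
Then $(X,D)$ has a $B$-computable presentation if and only if it has a $B'$-computable compactified presentation.
\end{theorem}

We prove the forward direction at once.

\begin{proposition}\label{prop:easy}
If $(X,D)$ has a $B$-computable presentation, then it has a $B'$-computable compactified presentation.
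\end{proposition}

\begin{proof}
Identify $X$ with the completion of $(\omega,d)$.
Map $X$ into $H^+$ by using as coordinates all of the functions
\[f_i(x)=\frac1{1+d(x,i)},\qquad g_n(x)=\sum_i2^{-i-1}\max\bigl(0,2^{-n}-d(x,i)\bigr).\]
They are continuous, and the $f_i$ determine the topology, so this is an embedding.
Its image is closed in $H^+$.
Indeed, suppose the images of points $x_k$ converge in $H^+$.
For each $n$, the numbers $g_n(x_k)$ have a positive lower bound, so finitely many balls of radius $2^{-n}$ contain all the $x_k$.
Hence a subsequence converges in $X$, and its limit maps to the limit of the images.

Let $z_i$ be the image of $i$.
These points are uniformly $B$-computable, so $B'$ decides whether a box contains no special point, and whether it contains $z_i$ and no other.
The second fact supplies the certificates.
The first lets $B'$ enumerate the boxes that miss $K$.
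A finite family of boxes covers $K$ exactly when it covers $H$ together with finitely many boxes that miss $K$, so these families are $B'$-c.e.
\end{proof}

Our construction will produce the wrong number of copies of some isolated points.
The following classical lemma (compare \cite{P65}) shows that this is harmless.

\begin{lemma}\label{lem:absorb}
Let $K$ and $K'$ be compact metric spaces, and let $J\subseteq K$ and $J'\subseteq K'$ be infinite sets of isolated points, with sets of limit points $L$ and $L'$.
Every homeomorphism $h\colon K\setminus J\to K'\setminus J'$ with $h(L)=L'$ extends to a homeomorphism $K\to K'$.
\end{lemma}

\begin{proof}
Match $J$ with $J'$ by back and forth.
At an odd step $i$, let $x_i$ be the first unmatched point of $J$, let $l_i\in L$ be nearest to it, and choose an unmatched $x_i'\in J'$ within $1/i$ of $h(l_i)$.
At an even step, do the same with the roles reversed.
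By compactness, only finitely many points of $J$ are farther than a given $\varepsilon>0$ from $L$, and likewise for $J'$.
So we obtain $l_i\in L$ with $d(x_i,l_i)\to0$ and $d(x_i',h(l_i))\to0$.
If a subsequence of the $x_i$ converges to $y$, then the corresponding $x_i'$ converge to $h(y)$.
The extension is therefore a continuous bijection between compact metric spaces.
\end{proof}

\subsection{A finite injury game}
We will build a sequence in $H^+$ by filling in an infinite matrix, one point to a row.
A \textbf{table} is a finite matrix with rational entries in $(0,1]$.
A table $N$ \textbf{extends} $M$ if $M$ is its upper left corner.
A row \textbf{lies in} a box $W\subseteq[0,1]^m$ if its first $m$ entries form a point of $W$.

\begin{definition}
A \textbf{position} is a triple $\pi=(M,F,\W)$.
Here $M$ is a table with $m$ columns, $F$ is a set of its rows, called \textbf{frozen}, and $\W$ is a finite set of boxes in $[0,1]^m$.
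We require every row outside $F$ to lie in a box of $\W$.
\begin{itemize}
\item $\pi$ \textbf{allows} a table $N$ if $N$ extends $M$ and every row of $N$ outside $F$ lies in a box of $\W$.
\item $(M',F',\W')$ \textbf{refines} $\pi$ if $\pi$ allows $M'$, $F\subseteq F'$, and every box of $\W'$ projects into a box of $\W$.
\end{itemize}
\end{definition}

These notions are decidable.
If $\pi'$ refines $\pi$, then every table allowed by $\pi'$ is allowed by $\pi$.

The game starts from the position $\pi_0$ with the empty table and the one-point box $[0,1]^0$.
In round $r+1$, Player I plays a table $N_r$ allowed by $\pi_r$.
Player II answers with a position $\pi_{r+1}$ that refines $\pi_r$ and whose table extends $N_r$ by at least one row and one column.
The union of the tables is an infinite matrix.
Its rows are points $p_0,p_1,\ldots$ of $H^+$, and we call this sequence the \textbf{outcome}.

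A strategy for Player II is \textbf{$B'$-prepared} if there is a partial $B'$-computable function $S$ with the following property.
For all legal moves $N_0,\ldots,N_{r-1}$, the value $S(N_0,\ldots,N_{r-1})$ is an index of a partial computable function that sends every legal $N_r$ to the answer $\pi_{r+1}$.
In other words, Player II may consult the oracle in each round, but only before seeing the move of Player I.

\begin{lemma}\label{lem:game}
For every $B'$-prepared strategy, some play that follows it has a $B$-computable outcome.
\end{lemma}

\begin{proof}
Let $S_t$ be a total $B$-computable approximation that converges to $S$ on its domain.
We maintain a current table $T$ and a list
\[(i_0,N_0,\pi_1),\ldots,(i_{l-1},N_{l-1},\pi_l),\]
in which each $\pi_{r+1}$ refines $\pi_r$ and $\pi_l$ allows $T$.
Initially both are empty.
At stage $t$, do the following.
\begin{enumerate}
\item If $i_r\neq S_t(N_0,\ldots,N_{r-1})$ for some $r<l$, take the least such $r$, delete that entry and all later ones, and set $l=r$.
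Leave $T$ unchanged; it is allowed by the new $\pi_l$.
\item Run the program $i=S_t(N_0,\ldots,N_{l-1})$ on $T$ for $t$ steps.
If it returns a position $\pi$ that is a legal answer to $T$ at $\pi_l$, append $(i,T,\pi)$ to the list and replace $T$ by the table of $\pi$.
\end{enumerate}

Suppose the first $r$ entries are eventually permanent and follow the strategy.
From some later stage on, $S_t(N_0,\ldots,N_{r-1})$ is correct, so an entry in the next place with the wrong index is deleted.
While that place is empty, $T$ does not change, and so the correct program eventually halts on it.
The next entry is then permanent and follows the strategy.
By induction, the permanent entries form an infinite play.
The tables $T$ form an increasing $B$-computable sequence whose union is the outcome of this play.
\end{proof}

\subsection{The construction}
We now describe a strategy whose outcome is a copy of the given space, whatever Player I does.
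Player II builds an embedding of $K$ into $H$ by successive approximation.
Before each move of Player I, the embedding is bent near finitely many points so that its image visits every part of the region where new rows may appear.
One fresh column is added in each round to keep the limit map injective.

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
By Proposition \ref{prop:easy}, only the backward direction remains.
Fix a $B'$-computable compactified presentation with closure $K$, and identify $D$ with its set of special points.
Fix a computable sequence $n_1,n_2,\ldots$ that lists every natural number infinitely often.

Along with the position $\pi_r=(M_r,F_r,\W_r)$, whose table has $m_r$ columns, Player II keeps the following data.
\begin{itemize}
\item A finite set $J_r$ of isolated points of $K$, called \textbf{retired}, each with a certificate.
We put $K_r=K\setminus J_r$, which is clopen in $K$.
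\item A computable map $e_r\colon H\to[0,1]^{m_r}$, with components $e_r^j$.
\item A \textbf{label} $n(j)\in\omega$ for each column $j$.
\item A finite set of \textbf{guards} $(j,\theta,\lambda)$, where $j$ is a column and $\theta,\lambda$ are positive rationals.
\item A partial injection from the unfrozen rows to $D\cap K_r$.
A row and its image are \textbf{pinned} to each other.
The other unfrozen rows are \textbf{loose}.
\end{itemize}
Labels never change, and guards are never removed.
At $r=0$ there are no retired points, guards or pins.

A point $y\in H$ \textbf{respects} a box $W$ if, for every guard $(j,\theta,\lambda)$,
\[y(n(j))<\theta\quad\text{or}\quad W^j\subseteq(\lambda,1].\]
It then respects every smaller box.
The point $y$ \textbf{fits} $W$ if it respects $W$ and $e_r(y)\in W$.
The set of points that fit $W$ is a c.e.\ union of boxes in $H$.
We maintain three conditions, which hold trivially for $r=0$.
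\begin{enumerate}
\item[(a)] Every point of $K_r$ fits a box of $\W_r$, and every box of $\W_r$ is fitted by a point of $K_r$.
\item[(b)] If a row is pinned to $z$, then it lies in a box of $\W_r$ that $z$ fits.
\item[(c)] For $y\in H$ and $j<m_r$, if $y(n(j))>0$ then $e_r^j(y)>0$.
\end{enumerate}

Round $r+1$ has four steps.
The first three use $B'$ and do not depend on the move $N_r$.
Write $m=m_r$ and $\delta=2^{-r-1}$.

\medskip\noindent\emph{Step 1: finding spare points.}
For each $W\in\W_r$, use (a) to find a special point $a_W\in K_r$ that fits $W$.
Write $W$ as a finite union of boxes whose sides have length at most $\delta$, and call these its \textbf{cells}.
Cells of different boxes are treated as different.

Take the boxes $W$ in turn, and run two searches in parallel.
The first looks for a certificate that $a_W$ is isolated.
The second looks for a \textbf{supply}: distinct special points of $K_r$ that fit $W$, one for each cell of $W$ and one for each loose row of $M_r$.
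These points must be unpinned, different from every $a_{W'}$, and outside the supplies already chosen in this round.
If $a_W$ is not isolated, infinitely many special points fit $W$, so one of the searches succeeds.
If the certificate is found first, call $W$ \textbf{spent} and retire $a_W$.
Otherwise call $W$ \textbf{live}.
This defines $J_{r+1}$, and all supplies lie in $K_{r+1}$.

\medskip\noindent\emph{Step 2: bending the map.}
Remove the pins at newly retired points, and set their rows aside to be frozen in Step 4.
Each loose row of $M_r$ that lies in no spent box lies in a live box; pin it to a point of that box's supply.
For each cell $Q$ of a live box, take a further point $c_Q$ of the supply.
No point is used twice.

If $c$ is now pinned, let $w_c$ be its row in $M_r$.
If $c=c_Q$, let $w_c$ be the center of $Q$.
In both cases $w_c$ has positive coordinates, and there is a box $W_c\in\W_r$ that contains $w_c$ and is fitted by $c$.
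Choose pairwise disjoint boxes $O_c\ni c$ in $H$ such that every $y\in O_c$ fits $W_c$ and has $y(n(j))>0$ for all $j<m$.
This is possible because $c\in H^+$.
Choose computable functions $\beta_c\colon H\to[0,1]$ that vanish outside $O_c$ and have $\beta_c(c)=1$.
Put
\[f(y)=e_r(y)+\sum_c\beta_c(y)\bigl(w_c-e_r(y)\bigr).\]
Then $f(c)=w_c$, and $f$ satisfies (c).
Boxes are convex, so $f(O_c)\subseteq W_c$.
Hence every $y\in K_r$ respects some $W\in\W_r$ with $f(y)\in W$.
Finally, put
\[g(y)=\bigl(f(y),\ y(n_{r+1})/3\bigr)\in[0,1]^{m+1},\]
and give the last coordinate the label $n_{r+1}$.

\medskip\noindent\emph{Step 3: covering the image.}
Consider the boxes $U\subseteq[0,1]^m\times[0,\frac12)$ that project into a box of $\W_r$ and have sides of length at most $\delta$.
Let $V_U$ be the set of $y\in H$ such that
\begin{itemize}
\item $y$ respects $U$ and $g(y)\in U$, and
\item for each $j\leq m$, with label $n$, either $y(n)<\delta$ or $\inf U^j>0$.
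\end{itemize}
Each $V_U$ is a c.e.\ union of boxes.
Every $y\in K_{r+1}$ belongs to some $V_U$.
To see this, take $W\in\W_r$ respected by $y$ with $f(y)\in W$.
Choose a small $U\subseteq W\times[0,\frac12)$ around $g(y)$ with $\inf U^j>0$ whenever $g^j(y)>0$, and apply (c).

By compactness, there is a finite family $\U$ of such boxes for which the sets $V_U$ cover $K_{r+1}$ and each meets $K_{r+1}$.
Using the enumeration of the covers of $K$ and the certificates for $J_{r+1}$, the oracle $B'$ finds one.

Let $z^*$ be the first unpinned special point of $K_{r+1}$.
For each $c$ that is pinned or equal to $z^*$, find $U_c\in\U$ with $c\in V_{U_c}$.
For each cell $Q$ of a live box, find a rational open interval $I_Q\subseteq(0,\frac12)$ of length at most $\delta$ that contains $c_Q(n_{r+1})/3$ and has a positive left endpoint.

\medskip\noindent\emph{Step 4: answering Player I.}
Player I now plays a table $N_r$ with $m'\geq m$ columns.
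Call the columns $m,\ldots,m'-1$ the \textbf{junk columns} of this round, and give them the label $0$.
Add a column $m'$, the \textbf{main column} of this round, with label $n_{r+1}$.
Choose a rational $\mu\in(0,1)$ smaller than
\begin{itemize}
\item every entry of $N_r$,
\item every coordinate of the center of a cell, and
\item every nonzero left endpoint of an interval $I_Q$ or of a side of a box in $\U$.
\end{itemize}
Let $\W_{r+1}$ consist of the boxes $U\in\U$ and the boxes
\[\bigl(Q\cap(\mu,1]^m\bigr)\times I_Q\qquad(Q\text{ a cell of a live box}),\]
each with the side $(\mu,1]$ inserted in every junk column.
Let $e_{r+1}$ be $g$ with the constant $1$ inserted in every junk column.
Add the guards $(j,\delta,\mu)$ for all $j\leq m'$.

Next, add rows to $N_r$, all with the entry $1$ in the junk columns.
Add one row whose first $m$ entries are those of the center of $U_{z^*}$, and pin it to $z^*$.
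For each spent box, add one row whose first $m$ entries form its center.
Freeze the rows set aside in Step 2, and also every row outside $F_r$ that is unpinned and lies in a spent box.
Fill in the main column as follows.
\begin{itemize}
\item The rows frozen in this round receive distinct values in $(\frac12,1]$.
\item The rows in $F_r$ receive $\frac14$.
\item A row pinned to $c$ receives the midpoint of the last side of $U_c$.
\item Every other row lies in a live box, and so in some cell $Q$ of it.
It receives the midpoint of $I_Q$.
\end{itemize}
This defines $M_{r+1}$ and $F_{r+1}$.

\begin{claim}
These steps define a $B'$-prepared strategy and preserve \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{claim}

\begin{proof}
By the choice of $\mu$, each point of $V_U$ fits the box of $\W_{r+1}$ made from $U$, with respect to both the old and the new guards.
The point $c_Q$ fits the box made from $Q$.
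Indeed, it respects the live box of which $Q$ is a cell, all sides of the new box are contained in $(\mu,1]$, and $f(c_Q)$ is the center of $Q$.
This gives (a).

A row pinned to $c\neq z^*$ begins with $w_c=f(c)$, and its junk entries exceed $\mu$.
So it lies in the box made from $U_c$.
The row pinned to $z^*$ lies in the box made from $U_{z^*}$ by construction.
This gives (b), and (c) is immediate.

Each loose row lies in the box made from its cell, since its entries in $N_r$ exceed $\mu$.
Thus $\pi_{r+1}$ is a position.
Every new row lies in a box of $\W_r$, and every new box projects into one, so $\pi_{r+1}$ refines $\pi_r$.
Finally, Step 4 is computable from $N_r$ and the finite data found in Steps 1--3.
\end{proof}

By Lemma \ref{lem:game}, fix a play of this strategy with a $B$-computable outcome $(p_s)$.
Let $P=\{p_s:s\in\omega\}$, let $K'$ be its closure in $H$, and let $\Phi\subseteq P$ be the set of rows that are eventually frozen.
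Put $J=\bigcup_rJ_r$ and $K_\infty=K\setminus J$, and let $L\subseteq K_\infty$ be the set of limit points of $J$.

\begin{claim}\label{claim:limit}
Each coordinate $e_r^j$ converges uniformly, and the limit is a continuous injection $e\colon H\to H$.
If $r\geq1$ and the row $p_s$ lies in a box of $\W_r$ containing $e_r(y)$, then
\begin{equation}\label{eq:close}
|p_s(j)-e^j(y)|\leq3\cdot2^{-r}\qquad\text{for all }j<m_{r-1}.
\end{equation}
\end{claim}

\begin{proof}
Outside the junk columns of round $r$, the sides of the boxes of $\W_r$ have length at most $2^{-r}$.
Step 2 moves each value within one box of $\W_r$, so $|e_{r+1}^j-e_r^j|\leq2^{-r}$ in these columns.
Hence $|e^j-e_r^j|\leq2^{1-r}$ in these columns, which gives the convergence and \eqref{eq:close}.
If $j$ is the main column of round $r$, we get $|e^j(y)-y(n_r)/3|\leq2^{1-r}$.
Every $n$ equals $n_r$ for arbitrarily large $r$, so $e(y)$ determines $y$.
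\end{proof}

The next claim is the purpose of the guards, and it is what preserves completeness.

\begin{claim}\label{claim:complete}
For $y\in K_\infty$, we have $e(y)\in H^+$ if and only if $y\in H^+$.
\end{claim}

\begin{proof}
Suppose $y(n)=0$.
Let $j$ be the main column of a round $r$ with $n_r=n$, so that $e_r^j(y)=0$.
In later rounds, $y$ belongs to none of the boxes $O_c$.
Hence $e^j(y)=0$.

Suppose $y\in H^+$, and fix a column $j$.
Choose $r$ with $j<m_r$ and $y(n(j))\geq2^{-r}$.
Round $r$ adds a guard $(j,2^{-r},\mu)$.
For every $t\geq r$, the point $y$ fits a box $W\in\W_t$, and this guard forces $W^j\subseteq(\mu,1]$.
So $e_t^j(y)>\mu$ for all $t\geq r$, and $e^j(y)\geq\mu>0$.
\end{proof}

\begin{claim}\label{claim:pins}
The rows that are never frozen list the set $e(D\setminus J)$ without repetition.
\end{claim}

\begin{proof}
Every loose row of $M_r$ is pinned or frozen in round $r+1$.
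By the choice of $z^*$, every point of $D\setminus J$ is eventually pinned.
A pin is removed only when its point is retired and its row is frozen.
So the permanent pins give a bijection between the rows that are never frozen and $D\setminus J$.
If $p_s$ is permanently pinned to $z$, then $p_s=e(z)$ by (b) and \eqref{eq:close}.
\end{proof}

\begin{claim}\label{claim:frozen}
Each frozen row differs from all other rows, is isolated in $K'$, and lies outside $e(K_\infty)$.
The set $\Phi$ is finite if and only if $J$ is finite, and its set of limit points is $e(L)$.
\end{claim}

\begin{proof}
Let $j$ be the main column of round $r$.
The finitely many rows frozen in round $r$ have distinct entries above $\frac12$ in this column.
All other rows have entries below $\frac12$ there: the rows of $M_r$ by construction, and later rows because they lie in boxes of $\W_r$.
Also $e^j\leq\frac12$ on $K_\infty$, by (a) and because later boxes project into boxes of $\W_r$.
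This proves the first sentence.

Every row frozen in round $r+1$ lies in a box of $\W_r$ containing $e_r(a)$, for some point $a$ retired in that round.
This follows from (b) if the row was set aside, and from the choice of $a_W$ otherwise.
Conversely, every point retired in that round is related in this way to a row frozen in that round, namely the row added for its spent box.
Each round retires finitely many points and freezes finitely many rows, and no point is retired twice.
The second sentence now follows from \eqref{eq:close}, the continuity of $e$, and compactness.
\end{proof}

Since $D$ is dense in $K$, we have $K_\infty=\overline{D\setminus J}\cup L$.
Claims \ref{claim:pins} and \ref{claim:frozen} therefore show that $K'$ is the disjoint union of $e(K_\infty)$ and $\Phi$.
By Claim \ref{claim:limit} and compactness, $e$ restricts to a homeomorphism $K\setminus J\to K'\setminus\Phi$.

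Suppose $J$ is infinite.
Lemma \ref{lem:absorb} extends this restriction to a homeomorphism $h\colon K\to K'$ with $h(J)=\Phi$.
Both $J$ and $\Phi$ are contained in $H^+$.
So $h(K\cap H^+)=K'\cap H^+$ by Claim \ref{claim:complete}, and $h(D)=P$ by Claim \ref{claim:pins}.
The completion of $(P,\rho)$ is $K'\cap H^+$.
Hence $(s,t)\mapsto\rho(p_s,p_t)$ is a $B$-computable presentation of $(X,D)$.

Suppose $J$ is finite.
Discard the finitely many frozen rows.
By the same two claims, the remaining rows present the pair $(X\setminus J,D\setminus J)$.
Adjoin $|J|$ new points, each at distance $1$ from all other points, to obtain a $B$-computable presentation of $(X,D)$.
\end{proof}

\section{Degree Spectra of Polish and CSC Spaces}

We now derive the results stated in the introduction, beginning with the compact case.
See \cite{DM23} for background on computably compact spaces.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
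In a $B$-computable presentation, the statement that every point is at distance at most $2^{-n}$ from a given finite set is $\Pi^0_1(B)$.
If the space is compact, $B'$ finds such a set for each $n$, so the presentation is $B'$-computably compact.

Conversely, take a $B'$-computably compact presentation of a perfect space.
Embed the space in $H^+$ using only the functions $f_i$ from Proposition \ref{prop:easy}.
The image $K$ is compact.
The $f_i$ are $1$-Lipschitz, so $B'$ computes arbitrarily fine finite nets in $K$.
By the Lebesgue number lemma, $B'$ can then enumerate the finite covers of $K$ by boxes.
No certificates are needed.
We have a $B'$-computable compactified presentation, and Theorem \ref{thm:inversion} applies.
\end{proof}

Perfectness cannot be omitted here.
The Stone space of a $\Delta^0_2$ Boolean algebra has a $\emptyset'$-computably compact presentation.
By \cite{HMN20,HKS}, it has no computable presentation when the algebra has no computable copy, and such algebras exist by \cite{F70}.

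For the converse in Theorem \ref{thm:main} we use solenoids, following Melnikov \cite{M21}.

\begin{proposition}\label{prop:solenoid}
For every $A$ there is a connected compact Polish space $Z$ that has a $B$-computable presentation if and only if $A'\leq_TB'$.
\end{proposition}

\begin{proof}
Let $q_0,q_1,\ldots$ list the primes, and put
\[R=\{q_{2n}:n\in A'\}\cup\{q_{2n+1}:n\notin A'\}.\]
With $\T$ the unit circle in $\mathbb C$, let
\[Z=\bigl\{(u,(v_q)_{q\in R})\in\T\times\T^R: v_q^{\,q}=u\text{ for all }q\in R\bigr\}.\]
Let $E\subseteq R$ be finite, with product $N$.
The projection of $Z$ to the coordinates $u$ and $v_q$ for $q\in E$ is a circle, parametrized by $u=w^N$ and $v_q=w^{N/q}$ for $w\in\T$.
Thus $Z$ is an inverse limit of circles with surjective bonding maps.
It is connected and perfect, and this description gives it an $A'$-computably compact presentation.
If $A'\leq_TB'$, it has a $B$-computable presentation by Theorem \ref{thm:compact}.

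Now take any $B$-computable presentation $d$ of $Z$.
Let $\mathcal P$ be the set of polynomials in the functions $d(\cdot,k)$, for $k\in\omega$, with Gaussian rational coefficients.
By the Stone--Weierstrass theorem, $\mathcal P$ is dense in $C(Z,\mathbb C)$.
Fix $f\in\mathcal P$ with $\|f-u\|<\frac14$.
We claim that for every prime $q$,
\[q\in R\iff\exists g\in\mathcal P\ \ \|g^q-f\|\leq\tfrac12.\]
If $q\in R$, take $g$ close to $v_q$.
Conversely, such a $g$ satisfies $\|g^q-u\|<1$.
After a small perturbation, we may assume that $g$ is a continuous function of $u$ and the $v_{q'}$ with $q'$ in a finite set $E\subseteq R$.
On the corresponding circle, $g^q$ and $u=w^N$ have the same winding number.
Hence $q$ divides $N$, and $q\in R$.

The inequality $\|g^q-f\|\leq\frac12$ can be checked on the dense sequence, so it is $\Pi^0_1(B)$.
Therefore $R$ is c.e.\ in $B'$, which gives $A'\leq_TB'$.
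\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and let $(X,D)$ have an $A$-computable presentation.
By Proposition \ref{prop:easy} it has an $A'$-computable compactified presentation.
That presentation is $B'$-computable, so Theorem \ref{thm:inversion} gives (3).
Clearly (3) implies (2).
Finally, the space of Proposition \ref{prop:solenoid} has an $A$-computable presentation, so (2) implies (1).
\end{proof}

Many familiar spectra of structures are therefore impossible for Polish spaces.
Cone avoidance for compact spaces is due to \cite{HKS}; here it follows for all Polish spaces.

\begin{corollary}
Let $X$ be a Polish space with no computable presentation.
\begin{enumerate}
\item The spectrum of $X$ contains no low degree.
In particular, it is not the set of noncomputable degrees, the set of hyperimmune degrees, or the set of PA degrees.
\item For every noncomputable $C$, the spectrum of $X$ contains a minimal Turing degree that does not compute $C$.
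In particular, the spectrum has no least element.
\end{enumerate}
\end{corollary}

\begin{proof}
Each set listed in (1) contains a low degree, so (1) follows from Theorem \ref{thm:main}.
For (2), let $X$ have an $A$-computable presentation.
Cooper \cite{C73} proved that every degree above $\mathbf 0'$ is the jump of a minimal degree.
Take $B$ of minimal degree with $B'\equiv_TA'\oplus C''$.
Then $X$ has a $B$-computable presentation.
If $C\leq_TB$, minimality gives $C\equiv_TB$, and so $C''\leq_TC'$, which is impossible.
\end{proof}

The theorem also transfers index set calculations.
Following \cite{DG25}, a property is \emph{$\Gamma$-hard within} a class of presentations if every set in $\Gamma$ reduces to it by a computable function whose values are indices of presentations in that class.

\begin{corollary}
Let $\Gamma$ be a complexity class.
A topological property is $\Gamma$-hard within the computable presentations of perfect compact spaces if and only if it is $\Gamma$-hard within the $\emptyset'$-computably compact presentations of perfect spaces.
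\end{corollary}

\begin{proof}
In a perfect space no point is retired, so the nonuniform correction at the end of the proof of Theorem \ref{thm:inversion} is not needed.
Every other step is uniform.
Both directions of Theorem \ref{thm:compact} are thus given by computable functions on indices, and we compose reductions with them.
\end{proof}

We finish by returning to CSC spaces.
A \emph{$B$-computable CSC space} is a topology on $\omega$ given by a uniformly $B$-computable base $(U_i)$, together with a $B$-computable function $k$ such that $x\in U_{k(i,j,x)}\subseteq U_i\cap U_j$ whenever $x\in U_i\cap U_j$.

\begin{proof}[Proof of Corollary \ref{cor:csc}]
A low metric on $\omega$ is a low presentation of a pair $(X,D)$.
By Theorem \ref{thm:main}(3), $D$ is homeomorphic to $(\omega,d)$ for a computable metric $d$.
For each $i$ and $n$, diagonalize to obtain a computable radius in $(2^{-n-1},2^{-n})$ that differs from every $d(i,j)$.
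The balls around $i$ with these radii are uniformly decidable.
Their finite intersections form a computable base with a computable function $k$.

Now take a low linear ordering of $\omega$.
Embed it in $(0,1)$ by placing each element, in turn, at the midpoint of the gap left for it by the earlier elements and by $0$ and $1$.
Suppose $x$ is not least and has no immediate predecessor.
Then the gap immediately to the left of $x$ is halved infinitely often, so the image of $x$ is a limit from the left.
The same holds on the right.
Hence the embedding is a homeomorphism for the order topology, and the induced metric is low.
\end{proof}

Some hypothesis on the space is needed.
Recall that a space is $T_{\frac12}$ if every point is isolated in its own closure.

\begin{proposition}
There is a low $T_{\frac12}$ CSC space that is not homeomorphic to any computable CSC space.
\end{proposition}

\begin{proof}
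Take a low linear ordering with no computable copy \cite{JS91}.
Give it the base of final segments $U_a=[a,\infty)$, with $k(a,b,x)=\max(a,b)$.
This is a low CSC space.
The closure of $a$ is $(-\infty,a]$, in which $U_a$ isolates $a$.
In any CSC copy of this space, $x<y$ holds exactly when some basic open set contains $y$ and not $x$.
In a computable copy the ordering would therefore be c.e.
Being linear, it would be computable, a contradiction.
\end{proof}

Thus one and the same low ordering has an order topology with a computable copy and a final segment topology with none.
Our argument uses a low metric, and a low base for a metrizable space need not come with one.
We leave open whether every low CSC space that is $T_1$, or even $T_3$, is homeomorphic to a computable CSC space.

\end{document}
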